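# The Hirota–Kimura discretization of the Clebsch system is algebraically completely integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kahan–Hirota–Kimura discretization of the Clebsch system is a birational map of $\mathbb C^6$, for which four integrals were found by computer in 2008. We show that this map is a refactorization of two elliptic $2\times2$ Lax matrices, on an elliptic curve that depends on the integrals. Its general invariant surfaces are affine parts of abelian surfaces, on which it acts by translation. It preserves an algebraic Poisson structure of rank four, for which its integrals are in involution. As consequences, the degrees of its iterates grow at most quadratically, and the Wronskian relations observed by Petrera and Suris hold in all orders. No computer algebra is used.

## 1. Introduction

We work over $\mathbb C$. The triple $(i,j,k)$ is always a cyclic permutation of $(1,2,3)$, the index $\mu$ runs from $0$ to $3$, and "general" means "in a dense Zariski open set".

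### 1.1. The map

The Clebsch system is the Hamiltonian system on $e(3)^*$ with $H=\frac12\sum(M_k^2/I_k+\omega_kp_k^2)$, where the $\omega_k$ are distinct and $I_k=\rho\,\omega_k+\mathrm{const}$. With $m_k=M_k/I_k$ and $\kappa_k=(\omega_j-\omega_i)/I_k$, it reads
$$\dot p_k=p_im_j-p_jm_i,\qquad \dot m_k=\kappa_k(p_ip_j-\rho\, m_im_j).$$
We allow all parameters with
$$\kappa_1+\kappa_2+\kappa_3+\rho^2\kappa_1\kappa_2\kappa_3=0,\qquad \kappa_k\ne0,\qquad \rho^2\kappa_k^2\neq1. \tag{1}$$
The first two conditions are automatic. The third excludes only the case where one $I_k$ is the sum of the other two. The "first Clebsch flow" is the case $\rho=0$.

The Kahan–Hirota–Kimura discretization is the birational map $\Phi:(p,m)\mapsto(\tilde p,\tilde m)$ defined by
$$\begin{aligned}\tilde p_k-p_k&=\epsilon(\tilde p_im_j+p_i\tilde m_j-\tilde p_jm_i-p_j\tilde m_i),\\ \tilde m_k-m_k&=\epsilon\kappa_k\big(\tilde p_ip_j+p_i\tilde p_j-\rho(\tilde m_im_j+m_i\tilde m_j)\big).\end{aligned}\tag{2}$$
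Rescaling $(p,m)$, we set $\epsilon=1$. The scheme commutes with linear changes of variables, so (2) also covers the general $so(4)$ Euler–Manakov top [Bo].

### 1.2. What was known

Hirota and Kimura discretized the Euler top in this way and solved the resulting map in elliptic functions [HK]. Petrera and Suris found its bi-Hamiltonian structure [PS1], and Kimura later gave Lax pairs [Ki]. The paper [PS1] ends by asking for a Lax representation as a key to the analogous discretizations of other systems. These include the Clebsch system, whose discretization had been proposed by Ratiu.

For the map (2), the best previous results are as follows.

* Petrera, Pfadler and Suris [PPS1] found four independent integrals and showed that orbits lie on intersections of four quadrics. The proofs are computer assisted.
* Petrera and Suris [PS2] gave compact formulas for two integrals $I_0,J_0$ and for an invariant measure. They established linear relations among the discrete Wronskians of orders $n\le4$, partly by computer. They stated the existence of such relations for all $n$ as an unexplained observation.

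The paper [PPS1] leaves the existence of an invariant Poisson structure open, and conjectures that the scheme preserves algebraic complete integrability. The survey [PPS2] doubts that conjecture in general and again asks for Lax and Hamiltonian structures.

To my knowledge, no Lax representation, linearization or explicit solution of (2) was known. The measure and the integrals give an invariant bracket of rank two by [BHQ], but no bracket of the rank four appropriate to the Clebsch system was known. See [Ts] for recent work on invariant bivectors of the continuous system.

### 1.3. Results

Assume (1), and let $\mathcal I\subset\mathbb C(p,m)$ be the field of rational integrals of $\Phi$.

**Theorem 1 (Lax representation).** *The map $\Phi$ has a Lax representation*
$$L=\nu+h+\mathbf b\mathbf a,\qquad \tilde L=\nu+h+\mathbf a\mathbf b=\mathbf aL\mathbf a^{-1}$$
*by the $2\times2$ matrices of Section 3. The spectral parameter lies on an elliptic curve $E$, and $\nu$ is a function on $E$. The matrix $L$ is linear in $(p,m)$ and determines $(p,m)$. Its coefficients, the number $h$ and the curve $E$ depend algebraically on the integrals.*

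**Theorem 2 (linearization).** *The field $\mathcal I$ has transcendence degree four. The component of the level set of $\mathcal I$ through a general point is isomorphic to a Zariski open subset of an abelian surface $A$. This surface is the $(1,2)$-polarized Prym variety of the genus three spectral curve $C\to E$ of $L$. On it, $\Phi$ is the translation by the point $\mathsf v$ given in (13). The orbits are*
$$(p,m)(n)=\frac{(\theta_1,\dots,\theta_6)}{\theta_0}(\mathsf w+n\mathsf v),$$
*where $\theta_0,\dots,\theta_6$ are theta functions of type $(2,4)$ on $A$.*

**Theorem 3 (Liouville integrability).** *The map $\Phi$ preserves a Poisson bracket of rank four for which all integrals are in involution. Two independent algebraic integrals are Casimir functions. The brackets of the coordinates are rational functions of $(p,m)$ with coefficients in a finite extension of $\mathcal I$.*

**Corollary 4.** *(a) We have $\deg\Phi^n=O(n^2)$, so $\Phi$ has zero algebraic entropy.*

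*(b) For every $n\geq 1$, the three Wronskians $(m_k\circ\Phi^n)\,p_k-m_k\,(p_k\circ\Phi^n)$ satisfy a nontrivial linear relation with constant coefficients along a general orbit.*

The bracket in Theorem 3 is algebraic. We do not claim that it is rational or that it deforms the Lie–Poisson bracket.

Refactorization as a source of integrable maps is due to Moser and Veselov [MV]. The factors $\mathbf a,\mathbf b$ are Sklyanin matrices [Sk], and $L$ has the form of the Kötter–Bobenko Lax matrix [Kö, Bo]. Bäcklund transformations acting by translations are studied in [KV], and for the Clebsch system in [Zu]. Those maps keep the integrals of the continuous system, whereas for (2) even the curve $E$ changes from one invariant surface to the next. Section 5 uses Barth's pencil [Ba] and the standard description of Lagrangian fibrations by periods [DM].

## 2. A quaternion form of the map

Let $R=\mathbb C[\eta]/(\eta^2-\rho)$. For $z=\alpha+\eta\alpha'\in R$ put $\bar z=\alpha-\eta\alpha'$, $\operatorname{Re}z=\alpha$ and $\operatorname{Im}z=\alpha'$. Set $z_k=p_k+\eta m_k$ and $B_k=\bar{\tilde z}_iz_j+\bar z_i\tilde z_j$. Then (2) becomes
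$$\operatorname{Re}(\tilde z_k-z_k)=\operatorname{Im}B_k,\qquad \operatorname{Im}(\tilde z_k-z_k)=\kappa_k\operatorname{Re}B_k. \tag{3}$$

We identify complex quaternions $a=\sum a_\mu e_\mu=a_0+\vec a$ with $2\times2$ matrices. Thus $\det a=\sum a_\mu^2$. We write $a^*=a_0-\vec a$ and $\operatorname{Sc}a=a_0$. For a vector $P$ we write $|P|^2=\sum P_k^2$.

Consider the equations
$$\kappa_k=\frac{\tau_i^2-\tau_j^2}{1-\rho^2\tau_i^2\tau_j^2}.\tag{4}$$
They say that $\tau_j^2$ is the image of $\tau_i^2$ under the Möbius map with matrix $1-\kappa_k\left(\begin{smallmatrix}0&1\\ \rho^2&0\end{smallmatrix}\right)$. By (1), these three matrices are invertible and their product is scalar. Hence (4) defines a curve on which every $\tau_k$ is nonconstant. Put
$$g_k=1+\eta\tau_k,\qquad r_k=\frac{\tau_i+\tau_j}{1-\rho\tau_i\tau_j},\qquad T_k=\frac{2\tau_k}{1+\rho\tau_k^2}.$$
Choose nonzero numbers $\gamma_k$ with $\gamma_k=\gamma_i\gamma_j\,r_kg_k\bar g_k$. This amounts to choosing square roots in $\gamma_k^{-2}=r_ir_j\,g_i\bar g_i\,g_j\bar g_j$. Fix an irreducible curve $\mathcal T$ of such pairs $(\tau,\gamma)$. At its general point the $T_k^2$ are distinct and nonzero, and $\rho T_k^2\neq1$.

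For two more parameters $T_0$ and $h$, put
$$t_\mu=\frac{T_\mu-h}{1-\rho hT_\mu},\qquad \chi=1+\eta h,\qquad P_k+\eta Q_k=\frac{\chi\,z_k}{\gamma_kg_ig_j}.\tag{5}$$
For general parameters, $(p_k,m_k)\mapsto(P_k,Q_k)$ is an invertible linear change of variables.

**Lemma 5.** *Let $a,b$ be quaternions and let $b'=\sum t_\mu b_\mu e_\mu$. Suppose that*
$$\det a=0,\qquad \det b=\rho\det b',\qquad ba=1+P,\qquad ab'=-h+Q.\tag{6}$$
*Define vectors $\tilde P,\tilde Q$ by $ab=1+\tilde P$ and $b'a=-h+\tilde Q$. Then the corresponding points $z,\tilde z$ satisfy (3).*

*Proof.* Put $\beta=b+\eta b'$, $s=a_0\vec\beta+\beta_0\vec a$ and $d=\vec a\times\vec{\bar\beta}$. Then
$$P+\eta Q=s-d,\qquad \tilde P+\eta\tilde Q=s+d,\qquad \textstyle\sum\beta_\mu\bar\beta_\mu=0,\qquad \operatorname{Sc}(a\beta)=\bar\chi .$$
Expanding both sides shows that any three quaternions $a,u,v$ satisfy
$$\begin{aligned}&(a_0v_i+v_0a_i)(a_0u_j+u_0a_j)-(\vec a\times\vec u)_i(\vec a\times\vec v)_j\\ &\qquad=\operatorname{Sc}(av)\,a_iu_j+\operatorname{Sc}(au)\,a_jv_i+v_iu_j\det a+a_ia_j\textstyle\sum u_\mu v_\mu .\end{aligned}$$
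Taking $u=\beta$ and $v=\bar\beta$ gives $\bar s_is_j-\bar d_id_j=\chi a_i\beta_j+\bar\chi a_j\bar\beta_i$.

By (5), $\chi\beta_j$ is a complex multiple of $1+\eta T_j$, hence of $g_j^2$ and of $g_j/\bar g_j$. So we can write $\chi a_i\beta_j=Ug_j/\bar g_j$ and $\chi a_j\beta_i=U'g_i/\bar g_i$ with $U,U'\in\mathbb C$. With $\Lambda=2\gamma_k/(\chi\bar\chi)$ we obtain
$$\tilde z_k-z_k=\Lambda(Ug_i\bar g_j-U'\bar g_ig_j),\qquad B_k=\Lambda r_k^{-1}(Ug_ig_j+U'\bar g_i\bar g_j).$$
Both sides of the first equation in (3) therefore equal $\Lambda(1-\rho\tau_i\tau_j)(U-U')$. By (4), both sides of the second equal $\Lambda(\tau_i-\tau_j)(U+U')$. ∎

**Lemma 6.** *A general point $(p,m)$ admits a factorization (6), with $((\tau,\gamma),T_0,h)$ in any prescribed dense open subset of $\mathcal T\times\mathbb C^2$.*

*Proof.* We find the parameters in turn.

*Step 1: $\tau$.* Consider the quadrics
$$\textstyle\sum_k r_ir_j(p_k^2-\rho m_k^2)=-1.\tag{7}$$
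They vary with $\tau$. Otherwise every $r_k$ would be constant, and the identities
$$\frac{dr_k}{1+\rho r_k^2}=\frac{d\tau_i}{1+\rho\tau_i^2}+\frac{d\tau_j}{1+\rho\tau_j^2}$$
would make every $\tau_k$ constant. So these quadrics sweep out a dense subset of $\mathbb C^6$.

*Step 2: $h$.* For any $h$, equation (7) reads $|P|^2-\rho|Q|^2=\rho h^2-1$. Let $P^0,Q^0$ be the values of $P,Q$ at $h=0$. On (7), the condition $|Q|^2=-h^2$ is
$$(1+\rho h^2)|Q^0|^2+2h\,P^0\!\cdot Q^0=0.$$
This determines a nonconstant algebraic function $h$. Hence the irreducible fourfolds $Y_{\tau,h}=\{|P|^2=-1,\ |Q|^2=-h^2\}$ sweep out a dense subset of $\mathbb C^6$. Fix general $\tau$ and $h$.

*Step 3: $a,b,b'$.* On $Y_{\tau,h}$ the matrices $1+P$ and $Q-h$ have rank one. Choose $a$ of rank one with the kernel of $1+P$ and the image of $Q-h$. The last two equations of (6) then have the solutions $b=b^\circ+f$ and $b'=b'^\circ+f'$, where $fa=0=af'$. This leaves four unknowns.

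Since $\det f=\det f'=0$, the conditions $b_k'=t_kb_k$ and $\det b=\rho\det b'$ are four *linear* equations. We show that they have a unique solution for general $(P,Q)$. With $\mathsf t=\operatorname{diag}(t_1,t_2,t_3)$, the homogeneous system is
$$\vec f'=\mathsf t\vec f,\qquad \operatorname{Sc}(f^*b^\circ)=\rho\operatorname{Sc}(f'^*b'^\circ).$$

Let $n,n'$ be nonzero nilpotent matrices, that is, null vectors, with kernels $\operatorname{im}a$ and $\ker a$. Taking vector parts identifies the spaces of $f$ and $f'$ with $n^\perp$ and $n'^\perp$. Both spaces contain $a^*$.

Every $a$ of rank one occurs, and for general $a$ the vectors $n,n',\mathsf tn'$ are independent. The first three equations then force $\vec f\in\mathbb C\,(n\times\mathsf tn')$. A nonzero $f$ of this form is not proportional to $a^*$.

Now keep $a$ and $Q$ fixed and vary $P$, so that $b^\circ$ ranges over the hyperplane $\operatorname{Sc}(ab^\circ)=1$. Since $f^*\notin\mathbb Ca$, the function $\operatorname{Sc}(f^*b^\circ)$ is nonconstant there. So the last equation fails for general $P$, as required.

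*Step 4: $T_0$.* The ratio $(b_0:b_0')$ is nonconstant on $Y_{\tau,h}$. Indeed, if it is fixed, then $([a],[b,b'])$ lies on a product of two irreducible quadric surfaces and satisfies the nonzero bilinear equation $\operatorname{Sc}(a(b'+hb))=0$. This leaves only three parameters for $(P,Q)$. Put $t_0=b'_0/b_0$ and define $T_0$ by (5). ∎

## 3. The Lax representation

Let $S_1,\dots,S_4$ be the elementary symmetric functions of $t_0,\dots,t_3$. For general parameters, and also for general parameters with $h=0$, we have:

* the $t_\mu^2$ are distinct and nonzero, and $\rho t_\mu^2\ne1$;
* $S_1S_3(S_1+\rho S_3)\ne0$.

Put $F=x^2+S_2x+S_4$ and $G=S_1x+S_3$. Define an elliptic curve and a function on it by
$$E:\ w^2=\prod_\mu(t_\mu^2-x)=F^2-xG^2,\qquad \nu=\frac{F+w}{G}=\frac{xG}{F-w}.$$
Then
$$G\nu^2-2F\nu+xG=0.\tag{8}$$
Choose $\zeta_\mu$ with $\zeta_\mu^2=t_\mu^2-x$ and $\zeta_0\zeta_1\zeta_2\zeta_3=w$, and put $\xi_\mu=(t_\mu-\nu)/\zeta_\mu$. Define $\varphi_k,\psi_k$ by requiring, for both values of $\lambda=\pm\sqrt x$,
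$$\varphi_k+\lambda\psi_k=(\nu+\lambda)\frac{(t_0-\lambda)(t_k-\lambda)}{\zeta_0\zeta_k}=(\nu-\lambda)\frac{(t_i+\lambda)(t_j+\lambda)}{\zeta_i\zeta_j}.$$
The two expressions agree because $\prod(t_\mu-\lambda)=F-\lambda G$ and $(\nu+\lambda)(F-\lambda G)=(\nu-\lambda)w$. Expanding them gives
$$\begin{aligned}\xi_0\zeta_k&=\varphi_k+t_k\psi_k,&\quad \xi_k\zeta_0&=\varphi_k+t_0\psi_k,\\ \xi_i\zeta_j&=\varphi_k-t_j\psi_k,&\quad \xi_j\zeta_i&=\varphi_k-t_i\psi_k.\end{aligned}\tag{9}$$
The Lax matrices are
$$\mathbf a=\sum_\mu a_\mu\xi_\mu e_\mu,\qquad \mathbf b=\sum_\mu b_\mu\zeta_\mu e_\mu,\qquad L=\sum_k(\varphi_kP_k+\psi_kQ_k)e_k .$$

**Proposition 7.** *If (6) holds, then*
$$\mathbf{ba}=L-\nu-h,\qquad \mathbf{ab}=\tilde L-\nu-h.\tag{10}$$
*Moreover, for some number $c$,*
$$L^2=\tilde L^2=q:=(\nu+h)^2-c\,q_0,\qquad q_0=\nu(1-\rho x)/G.\tag{11}$$

*Proof.* Since $\xi_\mu\zeta_\mu=t_\mu-\nu$, both products have scalar part $\operatorname{Sc}(ab')-\nu\operatorname{Sc}(ab)=-h-\nu$. Their $k$-th components are
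$$a_0b_k\xi_0\zeta_k+a_kb_0\xi_k\zeta_0\mp(a_ib_j\xi_i\zeta_j-a_jb_i\xi_j\zeta_i).$$
By (9) these equal $\varphi_kP_k+\psi_kQ_k$ and $\varphi_k\tilde P_k+\psi_k\tilde Q_k$. This proves (10).

Next, $\det\mathbf b=\det b'-x\det b=(1-\rho x)\det b'$. Write $F-t_\mu G=(x-t_\mu^2)(x-x_\mu)$ with constants $x_\mu$. Then (8) gives $\xi_\mu^2=1-2\nu(x-x_\mu)/G$. Since $\sum a_\mu^2=0$, we get $\det\mathbf a=(2\nu/G)\sum x_\mu a_\mu^2$. Taking determinants in (10) gives (11). ∎

It remains to show that the parameters are preserved under iteration. This is done in the next section.

## 4. Linearization

### 4.1. The vector bundle

The function $\nu$ has degree two. Its zeros and poles are
$$u_0=(x=0,\,w=-F),\quad u_0'=(G=0,\,w=-F),$$
$$u_\infty=(x=\infty,\,w\sim x^2),\quad u_\infty'=(G=0,\,w=F).$$
At the other point $\infty_-$ above $x=\infty$ we have $\nu=S_1/2$. The divisor of $\nu/G$ is $u_0+\infty_--2u'_\infty$.

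Let $N=\mathcal O(u_\infty+u'_\infty)$, so that $H^0(N)=\langle1,\nu\rangle$. As a section of $N^2$, the function $q_0$ has the zero divisor
$$u_0+u_\infty+x^{-1}(1/\rho),\tag{12}$$
where $1/\rho=\infty$ is allowed.

Let $W_\mu$ be the point $x=t_\mu^2$. Then $\nu(W_\mu)=t_\mu$, and we write $\nu^{-1}(t_\mu)=W_\mu+W_\mu'$. The $W_\mu$ form an orbit of the $2$-torsion group of $E$, and so do the $W'_\mu$. Put $u_a=W_0'$.

The ratio $\zeta_k/\zeta_0$ is locally meromorphic on $E$, with divisor $W_k-W_0$. Let $\mathcal H$ be the sheaf of quaternions $f_0+\sum f_k(\zeta_k/\zeta_0)e_k$ without poles, where the $f_\mu$ are rational functions on $E$. It is an Azumaya algebra, isomorphic as a bundle to $\mathcal O\oplus\bigoplus_k\mathcal O(W_k-W_0)$.

By Tsen's theorem, $\mathcal H=\mathcal End\,V$ for a rank two bundle $V$. Since $h^0(\mathcal H)=1$, the bundle $V$ is simple. By Atiyah's classification [At], it has odd degree, is stable, and is the only indecomposable rank two bundle with its determinant. After a twist, $\deg V=1$.

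By (9), $\varphi_ke_k$ and $\psi_ke_k$ are sections of $\mathcal H\otimes N$. They are independent, because $\varphi_k(u_0)=0\ne\psi_k(u_0)$ and $\varphi_k$ has a pole at $u_\infty$. Hence $(p,m)\mapsto L$ is an isomorphism of $\mathbb C^6$ onto the six-dimensional space of traceless maps $V\to V\otimes N$.

*Every fibre of $L\mapsto L^2$ has dimension at most two.* By homogeneity it suffices to check the zero fibre. A nonzero nilpotent $L$ has a kernel line bundle $M\subset V$ and is given by a nonzero map $V/M\to M\otimes N$. Together with stability, this forces $\deg M=0$. There is a one-parameter family of such $M$, and both $\operatorname{Hom}(M,V)$ and $\operatorname{Hom}(V/M,M\otimes N)$ are one-dimensional. This proves the claim.

### 4.2. The invariant surfaces

For $h=0$, the only common zero of the sections $\nu^2$ and $q_0$ of $N^2$ is $u_0$, and it is a simple zero of $q_0$. By Bertini's theorem, $q$ then has four simple zeros for general $c$.

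Let $\mathcal B$ be the open set of parameters $((\tau,\gamma),T_0,h,c)$ where the preceding genericity conditions hold, $c\neq0$, and $q$ has simple zeros. It is an irreducible fourfold and contains the general point of $\{h=0\}$.

Over $\mathcal B$, the spectral curve $C:\ y^2=q$ is smooth of genus three. Let $\pi:C\to E$ be the projection and $\sigma$ the covering involution. The Prym variety $A=\ker(\operatorname{Nm}:J(C)\to J(E))$ is an abelian surface. The theta divisor $\Theta$ of $J(C)$ restricts to a polarization of type $(1,2)$ on it.

By [BNR], the assignment $\mathcal L\mapsto(\pi_*\mathcal L,y)$ is a bijection from line bundles on $C$ to isomorphism classes of pairs $(V',\,L:V'\to V'\otimes N)$ with characteristic polynomial $y^2-q$. Also $\det\pi_*\mathcal L=\operatorname{Nm}\mathcal L\otimes N^{-1}$. Since $\operatorname{Aut}V=\mathbb C^*$, this identifies
$$\Sigma=\{(p,m):L^2=q\}$$
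with the open subset of the $A$-torsor
$$A_V=\{\mathcal L:\operatorname{Nm}\mathcal L=\det V\otimes N\}$$
on which $\pi_*\mathcal L$ is stable.

Let $\mathcal X\to\mathcal B$ be the family of the surfaces $\Sigma$. It is an irreducible sixfold. By Lemma 6, the pairs (parameters, point) that come from factorizations (6) form a constructible set dominating $\mathbb C^6$. By Section 4.1, its fibres over the parameter space have dimension at most two. So this set dominates $\mathcal B$ and is dense in $\mathcal X$. Thus $\mathcal X\to\mathbb C^6$ is dominant and generically finite, and a general point of $\mathcal X$ admits a factorization (10).

### 4.3. The translation

Let $\mathcal L,\tilde{\mathcal L}\in A_V$ correspond to $L,\tilde L$ in (10). The function $\xi_\mu/\xi_0$ has divisor $W_\mu'-u_a$. Hence $\mathbf a/\xi_0$ is a regular map $V\to V(u_a)$. Likewise $\xi_0\mathbf b$ is a regular map $V(u_a)\to V\otimes N$.

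The determinant of $\mathbf a/\xi_0$ is a nonzero constant times
$$\frac{\nu}{G}\cdot\frac{t_0^2-x}{(t_0-\nu)^2},$$
which has divisor $u_0+u_\infty-2u_a$.

Since $\tilde L\mathbf a=\mathbf aL$, the map $\mathbf a/\xi_0$ comes from a map $\mathcal L\to\tilde{\mathcal L}(\pi^*u_a)$ on $C$. Its zero divisor $D$ satisfies $\pi_*D=u_0+u_\infty$. Its cokernel is annihilated by $\mathbf{ab}$, which acts as $y-\nu-h$. So $D=U_0+U_\infty$, where $U_0,U_\infty$ are the points over $u_0,u_\infty$ at which the section $y-\nu-h$ of $\pi^*N$ vanishes. Therefore $\tilde{\mathcal L}=\mathcal L+\mathsf v$, where
$$\mathsf v=[\,U_0+U_\infty-\pi^*u_a\,]\in A.\tag{13}$$

This point depends only on the parameters. By Lemma 5, $\Phi$ lifts to the birational map of $\mathcal X$ that fixes $\mathcal B$ and translates each fibre by $\mathsf v$.

### 4.4. Theta functions

Let $\mathcal L\in A_V$ and $V'=\pi_*\mathcal L$. Since $\deg\mathcal L=3$, the bundle $V'$ has no line subbundle of degree $\ge2$. So $V'$ is either $V$ or a sum of line bundles of degrees $1$ and $0$. In both cases $\dim\operatorname{Hom}(V,V')=1$.

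Normalize the Poincaré bundle so that these lines form a trivial bundle on $A_V$, with generating section $\jmath$. Write $\det V'=\det V\boxtimes\mathcal M$ on $E\times A_V$. Then $\theta_0=\det\jmath$ is a section of $\mathcal M$, and so are the six coefficients of $\theta_0L=\operatorname{adj}(\jmath)\,y\,\jmath$.

We have $V\otimes V'^*\cong V^*\otimes V'\otimes\mathcal M^{-1}$. By Serre duality, the lines $H^1(V^*\otimes V')$ therefore form the bundle $\mathcal M$. So $\mathcal M$ is the inverse determinant of cohomology of $\pi^*V^*\otimes\mathcal L$. This bundle has rank two and Euler characteristic zero, so $\mathcal M$ has class $2\Theta|_A$, of type $(2,4)$. This gives the formula in Theorem 2.

### 4.5. The integrals

The lift of $\Phi$ preserves $\mathbb C(p,m)\subset\mathbb C(\mathcal X)$ and fixes each element of $\mathbb C(\mathcal B)$. It therefore fixes the minimal polynomial of that element over $\mathbb C(p,m)$. Hence $\mathbb C(\mathcal B)$ is algebraic over $\mathcal I$. This completes the proof of Theorem 1 and shows that $\operatorname{trdeg}\mathcal I\ge4$.

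For the opposite inequality, consider the fixed points $(p_1,0,0,m_1,0,0)$. The linearized vector field has eigenvalues $0,0,\pm\ell_1,\pm\ell_2$. With $\Delta=p_1^2-\rho m_1^2$, they satisfy
$$\ell_1^2\ell_2^2=-\kappa_2\kappa_3\Delta^2,\qquad \ell_1^2+\ell_2^2=(\kappa_2-\kappa_3)\Delta-(1-\rho\kappa_2)(1+\rho\kappa_3)m_1^2.$$
By (1), $\ell_1^2$ and $\ell_2^2$ are in general distinct and nonzero.

Scale the fixed point by a factor $\alpha$. The multipliers $(1+\alpha\ell_1)/(1-\alpha\ell_1)$ and $(1+\alpha\ell_2)/(1-\alpha\ell_2)$ of $\Phi$ are multiplicatively independent for all but countably many $\alpha$. For such $\alpha$, the differential of $\Phi$ has at most four independent rational invariants.

By Ziglin's lemma [Zi], any $r$ independent rational functions can be replaced by $r$ polynomials in them whose lowest-order homogeneous parts at a given point are independent. For integrals of $\Phi$, these parts are invariants of the differential. Hence $\operatorname{trdeg}\mathcal I=4$.

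It follows that $\mathcal I$ is algebraic over $\mathbb C(\mathcal B)$. So the general $\Sigma$ is a component of a level set of $\mathcal I$, and Theorem 2 is proved. ∎

## 5. The Poisson structure

The Casimirs will be $\tau$ and $T_0$. On their level sets the curve $E$ still varies with $h$. We replace $C$ by another curve with the same Prym variety, covering an elliptic curve that does not vary.

We use the following results of Barth [Ba, §1]; see also [LS].

* The dual of $A$ is $\hat A=J(C)/\pi^*J(E)$. The natural map $\phi:A\to\hat A$ is the polarization, with kernel $K=\pi^*J(E)[2]$.
* Each line bundle in the polarization class of $A$ defines a pencil whose base locus is a coset of $K$. In particular, exactly one of these pencils has $0$ as a base point.
* The Abel map based at a ramification point embeds $C$ in $\hat A$. There $C$ moves in a pencil whose base points are its four ramification points.
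* Every smooth member of this last pencil is a double cover of an elliptic curve, with involution $-1$, ramified at the base points. Its inclusion in $\hat A$ identifies its polarized Prym variety with $A$, compatibly with $\phi$.

### 5.1. Six points attached to $(A,\mathsf v)$

Let $\mathbb P$ be the projective line of nonzero cotangent vectors of $A$ up to scale. For $v\in A\setminus K$, take the curve through $v$ in the pencil on $A$ that has $0$ as a base point. Let $\delta_0(v)$ and $\delta_1(v)\in\mathbb P$ be its conormals at $0$ and at $v$, when it is smooth there. These points depend only on $v$ and the polarized surface $A$.

To compute them from a spectral curve, let $du$ be a holomorphic differential on $E$. We have $K_C=\pi^*N$, and the cotangent space of $A$ is $\{s\,du/y:s\in H^0(N)\}$. So $\mathbb P=|N|$. We identify this with the $\nu$-line by sending a section to its zero.

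For $u\in E$, put $\Gamma_u=\{v\in A:h^0(v+\pi^*u)>0\}$. This is the restriction to $A$ of a translate of $\Theta$. The $\Gamma_u$ are linearly equivalent, since $\pi^*J(E)$ is orthogonal to $A$.

By Riemann's theorem, $\Theta$ is smooth at a degree two divisor with $h^0=1$, and its conormal there is the differential vanishing on that divisor. Since $h^0(\pi^*u)=1$, the curve $\Gamma_u$ is smooth at $0$ with conormal $\nu(u)$. So the $\Gamma_u$ are exactly the members of our pencil.

Now let $v=[D-\pi^*u]\in A$, where $D$ is effective and is not a fibre of $\pi$. Then $v\notin K$, and
$$\delta_0(v+\pi^*\varepsilon)=\nu(u+\varepsilon)\qquad\text{for }\varepsilon\in J(E)[2].\tag{14}$$
Suppose also that $\nu$ takes different values at the two points of $D$. Then $h^0(D)=1$. If $y-s$ vanishes on $D$ for some nonzero $s\in H^0(N)$, Riemann's theorem gives
$$\delta_1(v)=[s].\tag{15}$$

Until Section 5.4 we work in a small analytic neighbourhood of a general point of $\{h=0\}\subset\mathcal B$. At $h=0$ the point $U_0$ is a ramification point and $U_\infty$ is not, so
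$$2\mathsf v=[2U_\infty-\pi^*u_\infty]=[U_\infty-\sigma U_\infty]\notin K.\tag{16}$$
Hence $2\mathsf v\notin K$ throughout the neighbourhood.

**Lemma 8.** *In the coordinate $T=(\nu+h)/(1+\rho h\nu)$ on $\mathbb P$,*
$$\delta_0(\mathsf v+K)=\{T_0,T_1,T_2,T_3\},\qquad \delta_1(\mathsf v)=0,\qquad \delta_0(2\mathsf v)=\infty.$$

*Proof.* The first two statements follow from (13)–(15), $\nu(W'_\mu)=t_\mu$ and (5). For the third we may assume $h\ne0$, by continuity.

Put $s=\nu+h$ and $l=1+\rho h\nu$, viewed as sections of $N$. Write the zero divisor of $y-s$ as $D+D'$, where $D=U_0+U_\infty$. By (11) and (12), $\pi_*D'=x^{-1}(1/\rho)$.

By (8), there is a constant $\alpha$ such that the section $f=\rho\nu^2-\alpha\nu+1$ of $N^2$ vanishes on $x^{-1}(1/\rho)$. For $\rho=0$, take $\alpha=2/S_1$. We have $ls=hf+\alpha'\nu$ for another constant $\alpha'$. Hence the section
$$Z=l(y-s)+2hf=l(y+s)-2\alpha'\nu$$
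of $\pi^*N^2$ vanishes on both $D'$ and $\sigma D$. So does $q_0$.

Let $u'$ be the zero of $l$ near $u'_\infty$, and let $u''$ be the other zero. Then $q_0(u')\ne0$. Since $l(u')=0$, some combination $Z-\alpha''q_0$ also vanishes on $\pi^*u'$. This combination is nonzero because of the term $ly$.

The divisors $D'$, $\sigma D$ and $\pi^*u'$ have disjoint supports. Therefore the class
$$2K_C-D'-\sigma D-\pi^*u'\ \sim\ D-\sigma D+\pi^*u''\ \sim\ 2\mathsf v+\pi^*u''$$
is effective. So $\delta_0(2\mathsf v)=\nu(u'')$, which is the point $T=\infty$. ∎

### 5.2. Changing the spectral curve

Let $(E_T,\nu,u_0,u_\infty,u_a)$ denote the data of Sections 3 and 4.1 with $t_\mu$ replaced by $T_\mu$. These data do not depend on $(h,c)$. On $E_T$, consider the affine plane
$$\mathcal Q_T=\{q^\sharp\in H^0(N^2):\ q^\sharp(u_0)=0,\ q^\sharp(u_0')=1\}.$$

**Proposition 9.** *The polarized surface $A$ is the Prym variety of a curve $C^\sharp:\ y^2=q^\sharp$ over $E_T$, with $q^\sharp\in\mathcal Q_T$. On this curve, $2\mathsf v=[U^\sharp_\infty-\sigma U^\sharp_\infty]$ for a point $U_\infty^\sharp$ over $u_\infty$. For fixed general $(\tau,T_0)$, the map $(h,c)\mapsto q^\sharp$ has rank two on a dense open set.*

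*Proof.* Embed $C$ in $\hat A$ using the ramification point that equals $U_0$ at $h=0$. Let $C^\sharp\to E^\sharp$ be the member of Barth's pencil through $\phi(\mathsf v)$. At $h=0$ we have $\phi(\mathsf v)=[U_\infty-U_0]$, which lies on $C$ and is not a base point. So $C^\sharp=C$ at $h=0$. For small $h$, the curve $C^\sharp$ is smooth and depends holomorphically on the parameters.

Let $U_0^\sharp,U^\sharp_\infty\in C^\sharp$ be the points $0$ and $\phi(\mathsf v)$, with images $u_0^\sharp,u_\infty^\sharp\in E^\sharp$. Since $U_0^\sharp$ is a ramification point,
$$\mathsf v=[U_0^\sharp+U_\infty^\sharp-\pi^*u^\sharp]$$
for a unique $u^\sharp\in E^\sharp$. Taking norms gives $u_0^\sharp+u_\infty^\sharp\sim2u^\sharp$. So (16) holds on $C^\sharp$.

View the degree two map $\nu^\sharp:E^\sharp\to\mathbb P$ as a function, using the coordinate $T$. Apply (14)–(16) to $C^\sharp$. The section $s$ in (15) now vanishes at $u^\sharp_0$, because $y(U_0^\sharp)=0$. Comparing with Lemma 8, we find
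$$\nu^\sharp(u_0^\sharp)=0,\qquad \nu^\sharp(u^\sharp_\infty)=\infty,\qquad \nu^\sharp(u^\sharp+\varepsilon_\mu)=T_\mu,\tag{17}$$
where the $2$-torsion points $\varepsilon_\mu$ are labelled by continuity.

Consider all marked elliptic curves with a degree two function $\nu$, a zero $u_0$, a pole $u_\infty$, and a point $u$ such that $u_0+u_\infty\sim2u$. Locally they form a four-dimensional manifold. With $u$ as origin, its coordinates are the modulus, the two zeros of $\nu$, and a scale factor.

Our construction $t\mapsto(E_t,\nu,u_0,u_\infty,u_a)$ maps an open subset of $\mathbb C^4$ to this manifold. It has the holomorphic left inverse $(\nu(u+\varepsilon_\mu))_\mu$, so it is a local isomorphism. By (17), the data on $E^\sharp$ are those on $E_T$. Rescaling $y$ gives $q^\sharp\in\mathcal Q_T$.

Finally, suppose that $(h,c)\mapsto q^\sharp$ has rank at most one everywhere. Then, for the fixed $(\tau,T_0)$, all the surfaces $A$ lie on a single algebraic curve in the moduli space of $(1,2)$-polarized abelian surfaces. Its closure in the Satake compactification has finitely many boundary points.

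Fix a general $h$ and let $c\to0$. By (11), $C$ degenerates to two copies of $E=E_t$ meeting in two nodes. Since $J(C)$ is isogenous to $E_t\times A$, the surface $A$ degenerates to a semi-abelian surface whose abelian part is isogenous to $E_t$. So the curves $E_t$ fall into finitely many isogeny classes. This forces $j(E_t)$ to be independent of $h$. But the cross-ratio of the $t_\mu^2$ is not constant, since it degenerates at the values of $h$ where $t_0=-t_1$. This is a contradiction. ∎

### 5.3. The symplectic form

Fix $(\tau,T_0)$ and consider the differential
$$\vartheta=\frac{y\,du}{\nu}\quad\text{on }C^\sharp,\qquad du=\frac{dx}{w}.$$
It is regular at $U_0^\sharp$. Its only poles lie over $u_0'$, and their residues do not depend on $q^\sharp$.

A tangent vector to $\mathcal Q_T$ has the form $\dot q^\sharp=2\nu s$ with $s\in H^0(N)$. The derivative of $\vartheta$ along it is $s\,du/y$. This identifies $T^*_{q^\sharp}\mathcal Q_T$ with $\operatorname{Lie}A$. Under this identification:

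* the period lattice of $A$ consists of the closed forms $d\oint\vartheta$, taken over the anti-invariant cycles;
* the point $2\mathsf v$ is represented by the closed form $d\int_{\sigma U_\infty^\sharp}^{U^\sharp_\infty}\vartheta$, taken along an anti-invariant path. There are no endpoint terms, because the endpoints lie over the fixed point $u_\infty$.

Translation by a closed one-form preserves the canonical symplectic form of a cotangent bundle. So this form descends to the family of the surfaces $A$. The fibres are Lagrangian, and the translations by $\mathsf v$ and by $2$-torsion sections are symplectic. By Proposition 9, the pullback to the family over the $(h,c)$-plane is generically nondegenerate.

Identify $A$ with $A_V$ by choosing a fixed point of $\sigma^*$ as origin. Two choices differ by $2$-torsion. We obtain a well-defined $\Phi$-invariant symplectic form $\Omega$ on the level sets of $(\tau,T_0)$ in $\mathcal X$, with $\sigma^*\Omega=-\Omega$. It depends holomorphically on $(\tau,T_0)$.

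The inverse of $\Omega$ is a $\Phi$-invariant Poisson structure of rank four with Casimirs $\tau$ and $T_0$. The surfaces $\Sigma$ are Lagrangian, so all integrals are in involution.

### 5.4. Algebraicity

The constructions of $C^\sharp$ and $q^\sharp$ are algebraic and involve finitely many choices. After replacing $\mathcal B$ by an irreducible, generically finite cover and shrinking it, they are defined on all of $\mathcal B$.

Let $\mathcal S=\mathcal T\times\mathbb C$ be the space of Casimirs, and let $f:\mathcal A\to\mathcal B$ be the smooth projective family of the surfaces $A_V$. The identification in Section 5.3 is an algebraic section of $\Omega^1_{\mathcal B/\mathcal S}\otimes f_*\Omega^1_{\mathcal A/\mathcal B}$.

The sheaf $f_*\Omega^2_{\mathcal A/\mathcal S}$ has a filtration whose graded pieces embed in
$$\Omega^2_{\mathcal B/\mathcal S},\qquad \Omega^1_{\mathcal B/\mathcal S}\otimes f_*\Omega^1_{\mathcal A/\mathcal B},\qquad f_*\Omega^2_{\mathcal A/\mathcal B}.$$
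The involution $\sigma^*$ acts on these with signs $+,-,+$. So the anti-invariant part of $f_*\Omega^2_{\mathcal A/\mathcal S}$ is an algebraic subsheaf of the middle term.

Proper direct images commute with analytification. Section 5.3 therefore shows that our algebraic section lies in this subsheaf on an analytic open set, and hence at the generic point. Thus $\Omega$ is a rational relative two-form on $\mathcal A$. Its closedness, its invariance and its vanishing on the fibres extend by analytic continuation. Since $\mathbb C(\mathcal B)$ is algebraic over $\mathcal I$, Theorem 3 follows. ∎

## 6. Proof of Corollary 4

**(a)** The degree of a rational map $\mathbb P^6\dashrightarrow\mathbb P^6$ is its Weil height as a point of $\mathbb P^6(\mathbb C(p,m))$. Over the finite extension $\mathbb C(\mathcal X)$, Theorem 2 gives
$$\Phi^n=(\theta_0:\dots:\theta_6)(\mathsf w+n\mathsf v),$$
where $\mathsf w$ is the tautological point of the generic surface $A_V$. The height of this point is at most $\operatorname{ht}_{\mathcal M}(\mathsf w+n\mathsf v)+O(1)$. By the Néron–Tate theorem [La, Ch. 5], $\operatorname{ht}_{\mathcal M}$ is the sum of a quadratic, a linear and a bounded function. Hence $\deg\Phi^n=O(n^2)$.

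**(b)** Fix a general $\Sigma$, and let $L'$, $P'$, $Q'$ be the values of $L$, $P$, $Q$ after $n$ steps. The pencil $\Gamma_u$ covers $A$, so we can choose $u$ with $n\mathsf v\in\Gamma_u$. For each point of $\Sigma$ where the iterate is defined, this gives $g\in H^0(\mathcal H(u))$ with $\det g\not\equiv0$ and $L'=gLg^{-1}$.

Uniformize $E$ by a coordinate $\upsilon$ with origin $u$. The scalar part of $g$ is constant. Each of its other components lies in a one-dimensional space that is preserved by $\upsilon\mapsto-\upsilon$ and is spanned by a function with a simple pole at $0$. These components are therefore odd.

Thus $g(-\upsilon)=g(\upsilon)^*$, which is proportional to $g(\upsilon)^{-1}$. It follows that
$$\operatorname{Sc}\big(L'(\upsilon)L(-\upsilon)\big)=\operatorname{Sc}\big(L(\upsilon)L'(-\upsilon)\big).$$
In coordinates, this is
$$\sum_k\big(\varphi_k(\upsilon)\psi_k(-\upsilon)-\psi_k(\upsilon)\varphi_k(-\upsilon)\big)\,(P_k'Q_k-P_kQ_k')=0.$$

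The $k$-th coefficient vanishes identically only if the degree two function $\varphi_k/\psi_k$ is even. This means $\mathcal O(2u)\cong N(W_k-W_0)$, which holds for at most one $k$. So a general $\upsilon$ gives a nontrivial relation whose coefficients are constant on $\Sigma$. By (5), $P_k'Q_k-P_kQ'_k$ is a nonzero constant multiple of the $k$-th Wronskian. ∎
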